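\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, bm, enumerate, stmaryrd}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ww}{\mathscr{W}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\vac}{\bm{1}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{Fthm}{Factorization theorem}

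\begin{document}

\title[Factorization via smooth functionals]{Factorization of vertex algebra coinvariants via smooth functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the factorization theorem of Damiolini, Gibney, and Tarasca for coinvariants of a rational vertex operator algebra on a nodal curve. Both sides of the theorem are read off from a single module of linear functionals. The module axioms follow by expanding a rational section in two variables, and the theorem then reduces to Schur's lemma. The argument is algebraic and makes no use of Zhu's algebra, enveloping algebras, induced modules, or correlation functions.
\end{abstract}

\maketitle

Modules over a vertex operator algebra, placed at the marked points of a stable curve, determine a vector space of coinvariants. Factorization expresses this space on a nodal curve through coinvariants on the normalization. It was established in all genera by Damiolini, Gibney, and Tarasca \cite[Thm 7.0.1]{DGT}, who used it to show that coinvariants form vector bundles on $\overline{\mathcal{M}}_{g,n}$. The purpose of this paper is to give a simpler proof of their factorization theorem.

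Let $(C,P_\bullet)$ be a stable $n$-pointed complex curve with a single node, and let $t_\bullet$ be formal coordinates at the points $P_\bullet$. On the normalization $\Ct$, the node is replaced by two points $Q_\bullet=(Q_+,Q_-)$, at which we choose formal coordinates $s_\bullet=(s_+,s_-)$. For modules $M^1,\dots,M^n$ over a vertex operator algebra $V$, put $M^\bullet=M^1\otimes\cdots\otimes M^n$. The spaces of coinvariants $\VV$ are recalled in \S\ref{sec:coinv}. Let $\Ww$ contain one simple $V$-module from each isomorphism class. For $W\in\Ww$, write $W'$ for the contragredient module and $\vac^{W_0}\in W_0\otimes W_0^\vee$ for the identity of the lowest degree space $W_0$.

\begin{Fthm}[Theorem \ref{thm:fact}]
Let $V$ be a rational vertex operator algebra, and let $M^1,\dots,M^n$ be admissible $V$-modules. Then $u\mapsto (u\otimes\vac^{W_0})_{W\in\Ww}$ induces an isomorphism
\begin{equation}\label{eq:fact}
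\VV(V;M^\bullet)_{(C,P_\bullet,t_\bullet)}\;\cong\;\bigoplus_{W\in\Ww}\VV(V;M^\bullet\otimes W\otimes W')_{(\Ct,P_\bullet\sqcup Q_\bullet,t_\bullet\sqcup s_\bullet)},
\end{equation}
compatible with changes of the coordinates $t_\bullet$.
\end{Fthm}

When $\Ct$ has two components, each summand on the right is the tensor product of the coinvariants of the components. In \cite{DGT} it is also assumed that $V$ is $C_2$-cofinite with $\dim V_0=1$, and that the $M^i$ are finitely generated. These hypotheses play no role below; that they can be dropped also follows from \cite{Gri,GK}.

The proof takes place inside the full dual of $M^\bullet$. Suppose that $C\setminus P_\bullet$ is affine. One-forms on $\Ct\setminus(P_\bullet\sqcup Q_\bullet)$ with values in the vertex algebra bundle act on this dual. Let $D$ be the space of \emph{smooth} functionals, those killed by the forms that vanish to high order at $Q_\bullet$. Proposition \ref{prop:D} shows that $D$ carries two commuting $V$-module structures, and that homomorphisms into $D$ are functionals on coinvariants of $\Ct$. The functionals on the coinvariants of $C$ form the subspace $D^{\nod}$ cut out by the gluing condition at the node. Proposition \ref{prop:nodal}, a consequence of Schur's lemma, gives
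\[
D^{\nod}\;\cong\;\bigoplus_{W\in\Ww}\Hom(W\otimes W',D),
\]
and this is the transpose of \eqref{eq:fact}.

\subsection{History of factorization}
The theorem was first proved for affine Lie algebras \cite{TUY}, for Virasoro algebras \cite{BFM}, and, for more general $V$, in genus zero \cite{NT}. The proof in \cite{DGT} follows the plan of \cite{NT}. It induces two modules from Zhu's algebra $A(V)$ \cite{Zhu} to a completed enveloping algebra, and extends functionals along spanning sets of PBW type. Damiolini, Gibney, and Krashen recast this as the insertion of a single bimodule, the mode transition algebra \cite{DGK1,DGK2}. Griffin proved that statement over any algebraically closed field and without $C_1$-cofiniteness \cite{Gri}. Nafcha obtained a gluing formula for chiral homology \cite{Naf}.

Two further approaches are the closest to ours. Gui \cite{Gui} works inside the dual of $M^\bullet$ and avoids Zhu's algebra. The idea of finding a module in this dual goes back to Kazhdan and Lusztig \cite{KL} and to Huang and Lepowsky \cite{HL}, and is developed by Gui and Zhang as the dual fusion product \cite{GZ}. Gibney and Krashen \cite{GK} work with induced Lie algebra modules. Their Theorem B says that once the vacuum and Jacobi identities hold at one marked point of each component, imposing them at the other points leaves the coinvariants unchanged.

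\subsection{Comparison with earlier proofs}
The space $D$, its universal property, and the plan of decomposing it by rationality are adapted from \cite{Gui,GZ}. The passage of the Jacobi identity from $P_\bullet$ to $Q_\bullet$ is an instance of \cite[Thm B]{GK}. We prove what is needed directly (Lemma \ref{lem:residue} and Step 2 of Proposition \ref{prop:D}), and claim no priority for that step.

The simplification comes from making this passage on $D$ itself, which removes the main construction from each of the two approaches. In \cite{Gui}, the module structure is obtained from single and double propagation of functionals, which rest on sewing and on the strong residue theorem for analytic families. Here no correlation function is constructed, and all sums are finite. To reach \eqref{eq:fact} from \cite{GK}, one induces a module from a Lie subalgebra attached to the node and passes to a universal quotient. One then identifies this quotient with the mode transition algebra, by way of a computation of $A(V)$ on $\mathbb{P}^1$ \cite[App.~A]{GK}, and decomposes it using the semisimplicity of $A(V)$. Here no universal module has to be built or identified, since Proposition \ref{prop:nodal} applies to every module.

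From \cite{DGT} we take only definitions. The results on vertex algebras that we quote are the basic facts on simple and contragredient modules in \S\ref{sec:rational}, and Huang's change of coordinates formula \eqref{eq:huang}. Propagation of vacua, which enters when $C\setminus P_\bullet$ is not affine, is proved along the way (Corollary \ref{cor:POV}).

\section{Background}

All vector spaces are complex, and $E^\vee$ denotes the full dual of $E$.

\subsection{Vertex operator algebras and modules}\label{sec:modules}
Let $V=\bigoplus_{k\geq 0}V_k$ be a vertex operator algebra, with $\dim V_k<\infty$, vacuum $\vac$, and Virasoro operators $L_m$. Put $V_{\leq k}=\bigoplus_{i\leq k}V_i$. A \emph{weak module} is a vector space $N$ with a linear map
\[
Y(\cdot,x)\colon V\to\Hom(N,N\Lau{x}),\qquad Y(a,x)=\sum_{j\in\ZZ} a_{(j)}x^{-j-1},
\]
such that $Y(\vac,x)=\id$ and the Jacobi identity
\begin{multline}\label{eq:jacobi}
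\sum_{e\geq 0}(-1)^e\binom{l}{e}\left(a_{(i+l-e)}b_{(j+e)}-(-1)^l\,b_{(j+l-e)}a_{(i+e)}\right)\\
=\sum_{e\geq 0}\binom{i}{e}\left(a_{(l+e)}b\right)_{(i+j-e)}
\end{multline}
holds for all $a,b\in V$ and $i,j,l\in\ZZ$. See \cite{LL} for equivalent forms of the axioms.

For $a\in V_k$, the mode $a_{(j)}$ has \emph{degree} $k-j-1$. Modes of negative degree are called \emph{lowering}. The \emph{zero mode} is $o(a)=a_{(k-1)}$, extended linearly in $a$. A weak module is \emph{graded} if it has a $\ZZ$-grading that each mode shifts by its degree, and \emph{admissible} if moreover it vanishes in negative degrees.

\begin{lemma}\label{lem:order}
Let $N$ be a graded weak module, and let $E\subset N_d$ be a subspace killed by all lowering modes. The submodule generated by $E$ vanishes in degrees less than $d$. If $E$ is stable under the zero modes, then the degree $d$ part of this submodule is $E$.
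\end{lemma}

\begin{proof}
By \eqref{eq:jacobi} with $l=0$, a commutator of two modes is a linear combination of modes. So every product of modes is a linear combination of products whose factors have weakly decreasing degrees from left to right. Apply these products to $E$.
\end{proof}

\subsection{The Jacobi identity in terms of residues}\label{sec:J}
Let $S$ be a finite set. An \emph{$S$-space} is a vector space $N$ with linear maps
\[
Y_p(\cdot,x)\colon V\to\Hom(N,N\Lau{x}),\qquad Y_p(a,x)=\sum_{j\in\ZZ}a^p_{(j)}x^{-j-1},
\]
one for each $p\in S$, subject to no axioms. It is an \emph{$S$-module} if each $Y_p$ is a weak module structure and modes with different upper indices commute. The tensor product of an $S$-space and a $T$-space is an $(S\sqcup T)$-space, and likewise for modules. For $\xi=a\otimes f(t)\,dt\in V\otimes\CC\Lau{t}\,dt$, set
\[
Y_p[\xi]=\Res_t f(t)\,Y_p(a,t)\in\End(N),
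\]
and extend linearly in $\xi$.

For $p,q\in S$, put
\[
d_{pq}=\begin{cases} xy(x-y)&\text{if }p=q,\\ xy&\text{if }p\neq q,\end{cases}
\qquad\qquad \Kk_{pq}=\CC\llbracket x,y\rrbracket\left[d_{pq}^{-1}\right].
\]
An element $f\in\Kk_{pq}$ has expansions
\[
\iota_yf\in\CC\Lau{x}\Lau{y},\qquad \iota_xf\in\CC\Lau{y}\Lau{x},\qquad f(y+z,y)\in\CC\Lau{y}\Lau{z}.
\]
For $\Phi=a\otimes b\otimes f\in V\otimes V\otimes\Kk_{pq}$, define
\begin{equation}\label{eq:mu}
\mu(\Phi)=\big(\Res_z f(y+z,y)\,Y(a,z)b\big)\,dy\;\in\;V\otimes\CC\Lau{y}\,dy,
\end{equation}
and, on any $S$-space, the operator
\begin{equation}\label{eq:J}
\begin{aligned}
J_{pq}(\Phi)={}&\Res_x\Res_y\,(\iota_yf)\,Y_p(a,x)Y_q(b,y)\\
&-\Res_y\Res_x\,(\iota_xf)\,Y_q(b,y)Y_p(a,x)-\delta_{pq}\,Y_q[\mu(\Phi)].
\end{aligned}
\end{equation}
Both are extended linearly in $\Phi$.

\begin{lemma}\label{lem:J}
Let $N$ be an $S$-space, and let $p,q\in S$.
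\begin{enumerate}[(i)]
\item Given $v\in N$ and $k,r\geq 0$, there is an $m$ such that $J_{pq}(\Phi)v=0$ for all $\Phi\in V_{\leq k}\otimes V_{\leq k}\otimes d_{pq}^{-r}(x,y)^m\,\CC\llbracket x,y\rrbracket$.
\item One has $J_{pp}=0$ if and only if $Y_p$ satisfies \eqref{eq:jacobi}. For $p\neq q$, one has $J_{pq}=0$ if and only if the modes of $Y_p$ commute with those of $Y_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\dim V_{\leq k}<\infty$, we may fix $a$ and $b$. For $f=d_{pq}^{-r}g$ with $g\in\CC\llbracket x,y\rrbracket$, the first term of \eqref{eq:J} sends $v$ to $\Res_x\Res_y\, gh$, where $h\in N\Lau{x}\Lau{y}$ does not depend on $g$. Only finitely many monomials of $h$ have both exponents negative, so this residue vanishes when $g\in(x,y)^m$ and $m\gg0$. The same argument applies to the second term, and to the third in the variables $y$ and $z=x-y$.

(ii) By (i), it is enough to consider polynomial $g$. The equation $J_{pp}(a\otimes b\otimes x^iy^j(x-y)^l)=0$ is \eqref{eq:jacobi}, and for $p\neq q$ one has $J_{pq}(a\otimes b\otimes x^iy^j)=[a^p_{(i)},b^q_{(j)}]$.
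\end{proof}

\subsection{Rationality and dual modules}\label{sec:rational}
One calls $V$ \emph{rational} if its finitely generated admissible modules, and hence all its admissible modules, are direct sums of simple ones. In this case, by \cite[Thm 8.1]{DLM}, the set $\Ww$ is finite, and each $W\in\Ww$ can be graded as $W=\bigoplus_{i\geq0}W_i$ with $W_0\neq0$, $\dim W_i<\infty$, and $L_0$ acting on $W_i$ by a scalar $c_W+i$. Thus $W$ is simple as a weak module, and its endomorphisms are scalars.

The contragredient $W'=\bigoplus_iW_i^\vee$ is defined by
\[
\big\langle Y(a,x)\psi,w\big\rangle=\big\langle\psi,Y\big(e^{xL_1}(-x^{-2})^{L_0}a,x^{-1}\big)w\big\rangle .
\]
It is a simple module, and $W''\cong W$ \cite[\S\S5.2--5.3]{FHL}. Let $\gamma$ be the involution $e^{L_1}(-1)^{L_0}$ of $V$. Taking zero modes in the definition gives
\begin{equation}\label{eq:transpose}
\big\langle o(\gamma a)\psi,w\big\rangle=\big\langle\psi,o(a)w\big\rangle\qquad\text{for }a\in V,\ \psi\in W',\ w\in W.
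\end{equation}

\subsection{A consequence of the Chinese remainder theorem}\label{sec:CRT}
Consider a vector bundle on an affine variety, a finite set of closed points, and an element of the completed stalk at each of these points. For every $m$, some global section agrees with all the given elements modulo the $m$-th powers of the maximal ideals. We will use this on a curve and on its square.

\section{Sheaves of vertex algebras and coinvariants}

\subsection{Smooth curves}\label{sec:smooth}
Let $\Sigma$ be a smooth projective curve, possibly disconnected. The sheaf $\Vv_\Sigma$ is the twist of $V$ by the torsor of formal coordinates on $\Sigma$ \cite[\S6.5]{FBZ}. It is the union of vector bundles $\Vv_{\leq k}$ with fibers $V_{\leq k}$, and $\vac$ defines a global section. Put
\[
\Aa=\Vv_\Sigma\otimes\omega_\Sigma,\qquad \Aa_k=\Vv_{\leq k}\otimes\omega_\Sigma .
\]

A coordinate $x$, either an \'etale function on an open set or a formal coordinate at a point, trivializes $\Vv_\Sigma$. Let $\rho(x)$ be a second coordinate, and let $G(x)$ be the transition matrix: the constant section $a$ in the first trivialization is $G(x)a$ in the second. Huang's formula \cite{Hua}, \cite[Lemma 6.5.6]{FBZ}, applied to the change of variable $z\mapsto\rho(y+z)-\rho(y)$, states that
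\begin{equation}\label{eq:huang}
G(y)\,Y(a,z)b=Y\big(G(y+z)a,\;\rho(y+z)-\rho(y)\big)\,G(y)b
\end{equation}
for $a,b\in V$. Here functions of $y+z$ are expanded in Taylor series in $z$. Each coefficient of \eqref{eq:huang} is a polynomial identity in $\rho'(y)^{\pm1},\rho''(y),\dots$, so the formula is valid for both kinds of coordinate.

Let $S\subset\Sigma$ be a finite set such that $U=\Sigma\setminus S$ is affine, and fix a formal coordinate $t_p$ at each $p\in S$. Put
\[
\Gamma_k=\Hh^0(U,\Aa_k),\qquad\Gamma=\Hh^0(U,\Aa)=\textstyle\bigcup_k\Gamma_k .
\]
A section $\sigma\in\Gamma$ has Laurent expansions $\sigma_p\in V\otimes\CC\Lau{t_p}\,dt_p$. For $T\subset S$, it acts on any $T$-space by $\sum_{p\in T}Y_p[\sigma_p]$.

\subsection{The residue along the diagonal}\label{sec:kernels}
Let $\Delta$ denote the diagonal. A \emph{kernel} is a section $F$ of $(\Aa_k\boxtimes\Aa_k)(r\Delta)$ over $U\times U$, for some $k$ and $r$. At a point $(p,q)\in S\times S$, use $x=t_p$ on the first factor and $y=t_q$ on the second. The poles of $F$ lie on $d_{pq}=0$, so $F$ has an expansion $F_{pq}\,dx\,dy$ with $F_{pq}\in V\otimes V\otimes\Kk_{pq}$.

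Near a point of $\Delta$, use one coordinate on both factors and write $F$ as a sum of terms $f(x,y)\,a\,dx\boxtimes b\,dy$. Formula \eqref{eq:mu} then defines a local section of $\Aa$. It does not depend on the coordinate, by \eqref{eq:huang} and the invariance of the residue of a one-form. The local sections therefore glue, and we obtain
\begin{equation}\label{eq:muglobal}
\mu(F)\in\Gamma,\qquad\text{with}\qquad\mu(F)_p=\mu(F_{pp})\quad\text{for all }p\in S.
\end{equation}
The equality is clear when $t_p$ is a rational function, and follows for any $t_p$ from the same invariance. The map $\mu$ is a form of the chiral operation of \cite{BD}, \cite[Ch.~19]{FBZ}.

For $F=\sigma\boxtimes\tau$ with $\sigma,\tau\in\Gamma$, the local formula reads
\begin{equation}\label{eq:bracket}
\mu\big(f(x)\,a\,dx\boxtimes g(y)\,b\,dy\big)=\sum_{j\geq0}\frac{1}{j!}\,f^{(j)}(y)\,g(y)\;a_{(j)}b\;dy .
\end{equation}
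On a $T$-module with $T\subset S$, summing $J_{pq}(F_{pq})=0$ over $p,q\in T$ gives the identity of operators
\begin{equation}\label{eq:commutator}
\sigma\tau-\tau\sigma=\mu(\sigma\boxtimes\tau).
\end{equation}

\subsection{Nodal curves}\label{sec:nodalcurves}
Let $C$ have one node, suppose that $C\setminus P_\bullet$ is affine, and take $\Sigma=\Ct$ and $S=P_\bullet\sqcup Q_\bullet$. By definition \cite[\S2.5]{DGT}, a section of $\Vv_C$ near the node is a section of $\Vv_{\Ct}$ whose expansions at $Q_\pm$ have the form $s_\pm^{L_0}u_\pm$, where
\begin{equation}\label{eq:gluing}
u_\pm\in V\otimes\CC\llbracket s_\pm\rrbracket\qquad\text{and}\qquad u_-(0)=\gamma\,u_+(0).
\end{equation}
The dualizing sheaf $\omega_C$ is generated at the node by $(ds_+/s_+,-ds_-/s_-)$. Hence
\begin{equation}\label{eq:GammaC}
\Gamma_C:=\Hh^0(C\setminus P_\bullet,\Vv_C\otimes\omega_C)=\left\{\sigma\in\Gamma\;\middle|\;(\sigma_{Q_+},\sigma_{Q_-})\in\mathfrak{n}\right\},
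\end{equation}
where $\mathfrak{n}$ is the space of pairs
\[
\left(s_+^{L_0}u_+\,\frac{ds_+}{s_+},\;-s_-^{L_0}u_-\,\frac{ds_-}{s_-}\right)\qquad\text{with $u_\pm$ as in \eqref{eq:gluing}.}
\]

For a $Q_\bullet$-module $N$, we abbreviate the indices $Q_\pm$ to $\pm$. Call $v\in N$ \emph{nodal} if $Y_+[\xi_+]v+Y_-[\xi_-]v=0$ for all $(\xi_+,\xi_-)\in\mathfrak{n}$, and write $N^{\nod}$ for the space of nodal vectors. The constant terms of $u_\pm$ contribute zero modes, and the other terms contribute lowering modes. So $v$ is nodal if and only if
\begin{enumerate}
\item[(N1)] $v$ is killed by the lowering modes of $Y_+$ and of $Y_-$, and
\item[(N2)] $o^+(a)v=o^-(\gamma a)v$ for all $a\in V$.
\end{enumerate}

\subsection{Coinvariants}\label{sec:coinv}
Let $C$ be smooth or have one node, with $C\setminus P_\bullet$ affine. In \cite{DGT}, coinvariants are taken with respect to the chiral Lie algebra $\Hh^0(C\setminus P_\bullet,\Vv_C\otimes\omega_C/\mathrm{Im}\nabla)$, where $\nabla\colon\Vv_C\to\Vv_C\otimes\omega_C$ is a connection whose image acts by zero. Every element of this Lie algebra lifts to a section of $\Vv_C\otimes\omega_C$. Indeed, $\Hh^2$ vanishes for all sheaves on a curve, so $\Hh^1(C\setminus P_\bullet,\mathrm{Im}\nabla)$ is a quotient of $\Hh^1(C\setminus P_\bullet,\Vv_C)=0$. Thus
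\[
\VV(V;M^\bullet)_{(C,P_\bullet,t_\bullet)}=M^\bullet\big/\,\Hh^0(C\setminus P_\bullet,\Vv_C\otimes\omega_C)\cdot M^\bullet ,
\]
with the action described in \S\ref{sec:smooth}.

If $C\setminus P_\bullet$ is not affine, one marks additional smooth points so that the complement becomes affine, and assigns $V$ to each of them. The space $\VV$ is then the direct limit of the resulting coinvariants along the maps $u\mapsto u\otimes\vac$.

\section{The module $D$}\label{sec:D}

We keep the notation of \S\S\ref{sec:smooth}--\ref{sec:kernels}. Rationality is not used in this section.

\subsection{A residue lemma}

\begin{lemma}\label{lem:residue}
For every $S$-space $N$, every $v\in N$, and every kernel $F$,
\[
\sum_{p,q\in S}J_{pq}(F_{pq})\,v\;\in\;\Gamma\cdot N .
\]
\end{lemma}

\begin{proof}
We treat the three terms of \eqref{eq:J} separately. Fix $q\in S$. The divisor $U\times\{q\}$ does not meet the diagonal, so $F$ has a Laurent expansion along it,
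\[
\sum_b\sum_{j\geq j_0}\sigma_{b,j}\boxtimes b\,y^j\,dy,\qquad\sigma_{b,j}\in\Gamma_k,
\]
where $b$ runs over a basis of $V_{\leq k}$. Expanding each $\sigma_{b,j}$ at $p$ yields $\iota_yF_{pq}$. (This is evident for $F\in\Gamma_k\otimes\Gamma_k$. One reduces to that case by multiplying $F$ by $(g\otimes1-1\otimes g)^r$, where $g$ is a regular function on $U$ that is nonconstant on each component.) Hence the first terms of $J_{pq}(F_{pq})v$, summed over $p$, give the finite sum
\[
\sum_{b,j}\sigma_{b,j}\cdot\big(b^q_{(j)}v\big)\;\in\;\Gamma\cdot N .
\]
By symmetry, for fixed $p$ the sum over $q$ of the second terms lies in $\Gamma\cdot N$. By \eqref{eq:muglobal}, the third terms add up to $-\mu(F)\cdot v\in\Gamma\cdot N$.
\end{proof}

\subsection{Computing coinvariants with $D$}
Suppose now that $S=P_\bullet\sqcup Q_\bullet$, where $X=\Sigma\setminus P_\bullet$ is affine and $Q_\bullet$ is any finite subset of $X$. Let $M$ be a $P_\bullet$-module. Then $\Gamma$ acts on $M^\vee$ by $(\sigma\phi)(u)=-\phi(\sigma u)$, and \eqref{eq:commutator} holds on $M^\vee$ as well. Let $\Gamma_k(m)\subset\Gamma_k$ consist of the sections vanishing to order at least $m$ at every point of $Q_\bullet$. The space of \emph{smooth functionals} is
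\[
D=\left\{\phi\in M^\vee\;\middle|\;\text{for each $k$ there is an $m$ with }\Gamma_k(m)\,\phi=0\right\}.
\]

\begin{proposition}\label{prop:D}
The space $D$ is stable under $\Gamma$, and the action of $\Gamma$ comes from a $Q_\bullet$-module structure on $D$. For every $Q_\bullet$-module $N$, there is an isomorphism
\[
\Hom(N,D)\xrightarrow{\ \cong\ }\big(M\otimes N\big/\,\Gamma\cdot(M\otimes N)\big)^\vee,\qquad h\mapsto\big(u\otimes v\mapsto h(v)(u)\big),
\]
where $\Hom$ denotes homomorphisms of $Q_\bullet$-modules.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1.} We make $D$ a $Q_\bullet$-space. Let $\phi\in D$, and let $\sigma\in\Gamma$ have poles of order at most $r$ at $Q_\bullet$. Take any $k$ with $\sigma\in\Gamma_k$. For $\tau\in\Gamma_k(m)$, formula \eqref{eq:bracket} gives $\mu(\sigma\boxtimes\tau)\in\Gamma_{2k}(m-r-2k)$. Therefore
\[
\tau\sigma\phi=\sigma\tau\phi-\mu(\sigma\boxtimes\tau)\,\phi=0\qquad\text{for }m\gg0,
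\]
and $\sigma\phi\in D$.

Let $\xi=(\xi_q)_{q\in Q_\bullet}$, with $\xi_q\in V_{\leq k}\otimes\CC\Lau{t_q}\,dt_q$. Apply \S\ref{sec:CRT} to the bundle $\Aa_k(rQ_\bullet)$ on $X$, with $r$ large. For each $m$ it provides $\sigma\in\Gamma_k$ such that
\begin{equation}\label{eq:approx}
\sigma_q\equiv\xi_q\mod t_q^m\qquad\text{for all }q\in Q_\bullet .
\end{equation}
Set $\xi\phi=\sigma\phi$ for $m\gg0$. By the definition of $D$, this is independent of the choices, is bilinear, and vanishes when $\xi$ vanishes to high enough order for the given $k$ and $\phi$. Let $a^q_{(j)}$ be the action of the tuple with entry $a\otimes t_q^j\,dt_q$ at $q$ and $0$ elsewhere. These modes make $D$ a $Q_\bullet$-space with $\xi\phi=\sum_qY_q[\xi_q]\phi$. In particular, the resulting action of $\Gamma$ is the original one.

\smallskip
\noindent\textit{Step 2.} We verify the module axioms. For a one-form $\alpha$ on $U$, the section $\vac\otimes\alpha$ acts on $M$ by the scalar $\sum_{p\in P_\bullet}\Res_p\alpha$. By the residue theorem, it acts on $D$ by $\sum_{q\in Q_\bullet}\Res_q\alpha$. Using such sections in \eqref{eq:approx} gives $Y_q(\vac,x)=\id$.

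Next, consider the $S$-space $M\otimes D$. On it, $J_{pq}=0$ whenever $p$ or $q$ lies in $P_\bullet$. This follows from Lemma \ref{lem:J}(ii), since $M$ is a $P_\bullet$-module and operators on different tensor factors commute. The pairing $u\otimes\phi\mapsto\phi(u)$ vanishes on $\Gamma\cdot(M\otimes D)$. Applying it to Lemma \ref{lem:residue} with $v=u\otimes\phi$, and letting $u$ vary, we find
\begin{equation}\label{eq:sumQ}
\sum_{p,q\in Q_\bullet}J_{pq}(F_{pq})\,\phi=0\qquad\text{for every kernel $F$ and every }\phi\in D.
\end{equation}

It remains to isolate one summand. Fix $\phi\in D$, a pair $(p,q)\in Q_\bullet\times Q_\bullet$, and
\[
\Phi\in V_{\leq k}\otimes V_{\leq k}\otimes d_{pq}^{-r}\,\CC\llbracket x,y\rrbracket .
\]
The space on the right is the completed stalk at $(p,q)$ of the vector bundle
\[
(\Aa_k\boxtimes\Aa_k)\big(r(\Delta+Q_\bullet\times X+X\times Q_\bullet)\big)
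\]
on the affine surface $X\times X$. By \S\ref{sec:CRT}, this bundle has a section $F$ that agrees to any prescribed order with $\Phi$ at $(p,q)$, and with $0$ at the other points of $Q_\bullet\times Q_\bullet$. When the order is large, Lemma \ref{lem:J}(i) reduces \eqref{eq:sumQ} to $J_{pq}(\Phi)\phi=0$. So all $J_{pq}$ vanish on $D$, and $D$ is a $Q_\bullet$-module by Lemma \ref{lem:J}(ii).

\smallskip
\noindent\textit{Step 3.} A functional on $M\otimes N$ is the same as a linear map $h\colon N\to M^\vee$, and it vanishes on $\Gamma\cdot(M\otimes N)$ exactly when $h$ commutes with $\Gamma$. Every homomorphism $N\to D$ has this property. Conversely, suppose that $h$ commutes with $\Gamma$, and let $v\in N$. For each $k$ one has $\Gamma_k(m)v=0$ when $m\gg0$, so $h(v)\in D$. Given a mode $a^q_{(j)}$, a section $\sigma$ as in \eqref{eq:approx} with $m\gg0$ acts as that mode on both $v$ and $h(v)$. Hence $h$ is a homomorphism.
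\end{proof}

\subsection{Propagation of vacua}
As a first application, we recover the following known statement (see \cite{TUY}, \cite[Thm 10.3.1]{FBZ}).

\begin{corollary}\label{cor:POV}
If $Q_\bullet$ is a single point, then $u\mapsto u\otimes\vac$ induces an isomorphism
\[
M\big/\,\Hh^0(X,\Aa)\cdot M\;\cong\;M\otimes V\big/\,\Gamma\cdot(M\otimes V).
\]
\end{corollary}

\begin{proof}
Since $\Hh^0(X,\Aa)=\bigcup_k\Gamma_k(0)$, Step 1 above identifies the dual of the left side with the space of $\phi\in D$ killed by all $a_{(j)}$ with $j\geq0$. The dual of the right side is $\Hom(V,D)$, and the transpose of $u\mapsto u\otimes\vac$ is $h\mapsto h(\vac)$. This map is injective because $\vac$ generates $V$, and $h(\vac)$ is killed by all $a_{(j)}$ with $j\geq 0$. Conversely, for any $\phi$ with this property, \eqref{eq:jacobi} with $i=0$ and $j=-1$ reads $a_{(l)}b_{(-1)}\phi=(a_{(l)}b)_{(-1)}\phi$. So $b\mapsto b_{(-1)}\phi$ is a homomorphism sending $\vac$ to $\phi$, as observed by Li \cite{Li}.
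\end{proof}

\section{Nodal vectors}

We now determine the vectors satisfying (N1) and (N2) in an arbitrary module. The graph argument in Step 1 is the standard way of seeing that a simple module is determined by its lowest degree space (compare \cite{Zhu}).

\begin{proposition}\label{prop:nodal}
Let $V$ be rational, let $Q_\bullet=(Q_+,Q_-)$, and let $N$ be a $Q_\bullet$-module. There is an isomorphism
\[
\bigoplus_{W\in\Ww}\Hom(W\otimes W',N)\xrightarrow{\ \cong\ }N^{\nod},\qquad(h_W)\mapsto\sum_{W}h_W\big(\vac^{W_0}\big).
\]
\end{proposition}

\begin{proof}
\noindent\textit{Step 1.} Suppose that $N=W\otimes Z'$ with $W,Z\in\Ww$. The vectors of $W$ killed by the lowering modes form a graded subspace. By Lemma \ref{lem:order} and simplicity, this subspace is $W_0$. The same applies to $Z'$. So (N1) singles out $W_0\otimes Z_0^\vee$, the space of linear maps $T\colon Z_0\to W_0$. By \eqref{eq:transpose}, condition (N2) says that $T$ commutes with the zero modes. In particular $\vac^{W_0}$ is nodal, so the map in the statement is well defined for every $N$.

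Let $T$ commute with the zero modes, and let $G\subset Z\oplus W$ be the submodule generated by its graph. By Lemma \ref{lem:order}, the degree zero part of $G$ is this graph. Hence $G\cap W$ does not contain $W_0$, and is therefore zero. The projection $G\to Z$ is nonzero, and is therefore surjective. So $G$ is the graph of a homomorphism $Z\to W$ extending $T$. By Schur's lemma, $N^{\nod}$ is $\CC\,\vac^{W_0}$ if $Z=W$, and is zero otherwise.

Again by Schur's lemma, the source of the map is $\CC\,\id$ if $Z=W$, and is zero otherwise. This proves the proposition for $W\otimes Z'$. Each $W\otimes W'$ is generated by one vector, so both sides commute with direct sums in $N$. The proposition thus holds for any direct sum of modules $W\otimes Z'$.

\smallskip
\noindent\textit{Step 2.} Let $N$ be arbitrary. The submodule generated by the vectors satisfying (N1) contains $N^{\nod}$, and contains the image of every homomorphism $W\otimes W'\to N$. We may therefore assume that it equals $N$. Since the two actions commute, $N$ is then generated under $Y_+$ alone by vectors $v$ that are killed by the lowering modes of $Y_+$.

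Fix such a $v$. Grade $N[\epsilon,\epsilon^{-1}]$ by powers of $\epsilon$, and let a mode $a_{(j)}$ of degree $d$ act by $\epsilon^d a^+_{(j)}$. This is a graded weak module, since \eqref{eq:jacobi} is homogeneous. By Lemma \ref{lem:order}, the submodule generated by $v$ is admissible, so it is a direct sum of simple modules. Setting $\epsilon=1$ maps it onto the submodule of $(N,Y_+)$ generated by $v$. Hence $(N,Y_+)$ is a sum, and so a direct sum, of members of $\Ww$. The same holds for $(N,Y_-)$.

Now write $N=\bigoplus_{W}W\otimes H_W$, where $H_W$ is the space of homomorphisms from $W$ to $(N,Y_+)$. The modes of $Y_-$ act on $H_W$, and evaluation at a nonzero vector of $W$ embeds $H_W$ in $(N,Y_-)$. So $H_W$ is a direct sum of simple modules, each isomorphic to $Z'$ for some $Z\in\Ww$, and Step 1 applies.
\end{proof}

\section{Proof of the factorization theorem}

Let $(C,P_\bullet,t_\bullet)$ be a stable pointed curve with formal coordinates and exactly one node, and let $(\Ct,Q_\bullet,s_\bullet)$ be as in the introduction. For admissible $V$-modules $M^1,\dots,M^n$, consider the map
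\begin{equation}\label{eq:map}
M^\bullet\longrightarrow\bigoplus_{W\in\Ww}M^\bullet\otimes W\otimes W',\qquad u\mapsto\big(u\otimes\vac^{W_0}\big)_{W\in\Ww}.
\end{equation}

\begin{theorem}[Factorization theorem]\label{thm:fact}
If $V$ is rational, then \eqref{eq:map} descends to an isomorphism
\[
\VV(V;M^\bullet)_{(C,P_\bullet,t_\bullet)}\;\cong\;\bigoplus_{W\in\Ww}\VV(V;M^\bullet\otimes W\otimes W')_{(\Ct,P_\bullet\sqcup Q_\bullet,t_\bullet\sqcup s_\bullet)},
\]
and this isomorphism commutes with changes of the coordinates $t_\bullet$.
\end{theorem}

\begin{proof}
In the first two steps we assume that $C\setminus P_\bullet$ is affine. Then $\Ct\setminus P_\bullet$ is affine too, and \S\ref{sec:D} applies with $\Sigma=\Ct$ and $M=M^\bullet$.

\smallskip
\noindent\textit{Step 1.} We claim that the annihilator of $\Gamma_C\cdot M^\bullet$ in $(M^\bullet)^\vee$ is $D^{\nod}$. By \eqref{eq:GammaC}, every element of $D^{\nod}$ is killed by $\Gamma_C$. Conversely, suppose that $\Gamma_C\,\phi=0$. The space $\mathfrak{n}$ contains every pair with entries in $V_{\leq k}\otimes s_\pm^k\,\CC\llbracket s_\pm\rrbracket\,ds_\pm$. This has two consequences. First, $\Gamma_k(k)\subset\Gamma_C$ for all $k$, so $\phi\in D$. Second, for $\xi\in\mathfrak{n}$, a section $\sigma\in\Gamma_k$ satisfying \eqref{eq:approx} with $m\geq k$ lies in $\Gamma_C$. Hence $\xi\phi=0$, and $\phi$ is nodal.

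\smallskip
\noindent\textit{Step 2.} Let $E$ be the direct sum on the right side of the theorem, and let $\pi\colon M^\bullet\to E$ be induced by \eqref{eq:map}. Since $\Ww$ is finite, Proposition \ref{prop:D} gives
\[
E^\vee=\bigoplus_{W\in\Ww}\Hom(W\otimes W',D).
\]
Under this identification, the transpose of $\pi$ is $(h_W)\mapsto\sum_Wh_W(\vac^{W_0})$. By Proposition \ref{prop:nodal}, it is injective with image $D^{\nod}$. So $\pi$ is surjective, and by Step 1 its kernel is $\Gamma_C\cdot M^\bullet$. This is the asserted isomorphism.

\smallskip
\noindent\textit{Step 3.} If $C\setminus P_\bullet$ is not affine, apply Step 2 to each term of the direct system in \S\ref{sec:coinv}. The resulting isomorphisms commute with the maps $u\mapsto u\otimes\vac$. Every component of $\Ct$ meets $Q_\bullet$, so $\Ct\setminus(P_\bullet\sqcup Q_\bullet)$ is affine. By Corollary \ref{cor:POV}, inserting vacua identifies the targets of all these isomorphisms with $E$. Passing to the limit proves the statement.

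\smallskip
Finally, a change of $t_\bullet$ acts on both sides through one operator on the factor $M^\bullet$, and \eqref{eq:map} commutes with every such operator.
\end{proof}

If $\Ct=C_+\sqcup C_-$ with $Q_\pm\in C_\pm$, let $M^\bullet_\pm$ be the tensor product of the modules at the points of $P_\bullet$ on $C_\pm$. Then $\Gamma$ is a direct sum of two subspaces, acting separately on $M^\bullet_+\otimes W$ and on $M^\bullet_-\otimes W'$. The summand indexed by $W$ is therefore the tensor product of the coinvariants of $M^\bullet_+\otimes W$ on $C_+$ and of $M^\bullet_-\otimes W'$ on $C_-$.

\end{document}
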